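\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\he}{h_{\le\delta}}
\newcommand{\hl}{h_{>\delta}}
\newcommand{\step}[1]{\smallskip\noindent\emph{\underline{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{asK}{Assumption \emph{Kernels}}
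\newtheorem*{asC}{Assumption \emph{Coefficients}}
\numberwithin{equation}{section}

\title[A short proof of the fractional integration by parts formula]
{A short proof of the fractional integration by parts formula for stochastic Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pannier showed that the expectation of a $\beta$-H\"older function of a stochastic Volterra process is differentiable in the initial curve along weighted Cameron--Martin spaces of any order $\alpha<\beta/2$, and he expressed the derivative by a fractional integration by parts formula. We give a short proof by It\^o calculus. It consists of a change of measure, a comparison with the equation whose noise is switched off for a short time, and a single cut of the direction. No Malliavin calculus, Markovian lift or approximation of the test function is involved. The argument applies to Lipschitz coefficients and gives a power rate for the remainder. The part of Pannier's theorem on smooth path-dependent test functions needs a correction. We prove it as stated in the range of parameters where it is true, and with a boundary term for all parameters.
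\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integration by parts (IBP) formula expresses the derivative of an expectation without differentiating the test function. We consider such formulae for the Stochastic Volterra Equation (SVE)
\begin{equation}\label{eq:SVE}
X^x_t=x(t)+\int_0^tK_b(t,s)b(s,X^x_s)\,\D s+\int_0^tK_\sigma(t,s)\sigma(s,X^x_s)\,\D W_s,\qquad t\in[0,T].
\end{equation}
The quantity to differentiate is $\Phi(x):=\EE[\phi(X^x)]$, and the variable is the whole initial curve~$x$.

\subsection{Goals}
The main theorem of Pannier \cite[Theorem 4.1]{Pan26} concerns continuous directions of the form $h=\int_0^\cdot K_\sigma(\cdot,s)h^*(s)\,\D s$ with $\int_0^Ts^{2\alpha}\abs{h^*(s)}^2\D s<\infty$. They form a space $\Hh_\alpha$, and $\Hh_0$ is the Cameron--Martin space. With $M_t:=\EE[\phi(X^x)\mid\Ff_t]$ and $\xi$ a right inverse of~$\sigma$, the formula reads
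\begin{equation}\label{eq:fIBP}
D\Phi(x)(h)=\Gamma(1-\alpha)\,\EE\bigg[\scrD^\alpha_{T^-}(M_T-M_\cdot)(0)\int_0^Ts^\alpha\big\langle\xi(s,X^x_s)h^*(s),\D W_s\big\rangle\bigg],
\end{equation}
where $\scrD^\alpha_{T^-}$ is the right Riemann--Liouville derivative. Part A) of that theorem asserts \eqref{eq:fIBP} for smooth path-dependent $\phi$ under an integrability condition on $M$. Part B) asserts it for $\beta$-H\"older functions of $X^x_T$ when $\alpha<\beta/2$, and part C) is the corresponding Lipschitz bound. For the kernel $(t-s)^{H-1/2}$, part B) covers constant directions when $\beta>2H$. Our goal is an elementary and complete proof of this theorem.

\subsection{Contributions}\
\smallskip

\textbf{(H\"older test functions)} We obtain B) and C) at full strength from three observations.
\begin{enumerate}
\item[1)] A shift of $x$ along $\Hh_0$ is a change of measure. This differentiates $\Phi$ along $\Hh_0$, with a quadratic remainder, for \emph{every} square integrable test function.
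\item[2)] Switching off the noise on $[0,\tau]$ makes the solution independent of $\Ff_\tau$ and moves $X^x_T$ by $O(\sqrt\tau)$. Hence $\mathrm{Var}(M_\tau)=O(\tau^\beta)$. Inserted in 1), this shows that $\Phi$ is Lipschitz along $\Hh_{\alpha'}$ for every $\alpha'<\beta/2$.
\item[3)] Take $\alpha<\alpha'$ and cut $h^*$ at a small time. The late part is handled by 1), and the early part is negligible by 2). This gives Fr\'echet differentiability along $\Hh_\alpha$.
\end{enumerate}
The proof in \cite{Pan26} goes from A) to B) to C). It uses the tangent process, the Malliavin derivative of the SVE and the identity between them (Proposition 2.2 and Lemmas 2.3--2.4 there), a chain rule in Banach spaces and the Clark--Ocone formula. It then needs a flow on a space of curves (Lemmas 4.5--4.6), and a smoothing of the test function controlled by an $L^p$ estimate on fractional derivatives (Lemma 4.7). We prove C) first and deduce B), using none of these. As by-products, the coefficients need not be differentiable, and the remainder is $O(\norm{h}_{\Hh_\alpha}^q)$ for an explicit $q>1$.
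\smallskip

\textbf{(Path-dependent test functions)} Part A) is false as printed. For $\phi(x)=\sin x(0)$ the martingale $M$ is constant, so the right side of \eqref{eq:fIBP} vanishes, whereas the derivative along $h\equiv1$ is $\cos x(0)$. We prove A) as printed when $\alpha\le H$ and $\alpha<1/2$, and give counterexamples for all other $(H,\alpha)$. We also prove, for all $(H,\alpha)$, that \eqref{eq:fIBP} holds once a boundary term is added, and we compute this term for the power-law kernel. The tangent process is used in this part only.

\subsection{Relevant literature}
IBP formulae for diffusions go back to Bismut \cite{Bis81} and Elworthy--Li \cite{EL94}. Differentiating a Girsanov density is Bismut's method, and it is used for perturbations of the drift in \cite{FLLLT99}. Pannier sketches this route for directions in $\Hh_0$ in \cite[Remark 3.4]{Pan26}, so observation 1) is a quantitative form of a known idea. Two further ideas are his: moving a factor $s^\alpha$ across the It\^o isometry, and reducing the integrability condition to a bound on $\mathrm{Var}(M_\tau)$. We know of no proof of his theorem other than the original one.

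The comparison in 2) is a variant of the decoupling method of \cite{GGG12,GY21}, called cut-off coupling in \cite{GZ24}. There the noise on an interval is resampled, while we delete it. The cut in 3) is the usual device of real interpolation. Our contribution is to combine these tools so as to reach directions outside $\Hh_0$, where Girsanov's theorem does not apply.

\subsection{Outline}
Section~\ref{sec:setup} contains the assumptions and the moment estimates. Section~\ref{sec:BEL} treats Cameron--Martin directions. The main theorem is stated and proved in Section~\ref{sec:frac}. Appendix~\ref{sec:app} contains two proofs that concern only part A).

\section{Setup and preliminary results}\label{sec:setup}

\subsection{Notations}
A shift of time reduces the initial time $\mathsf t_0$ of \cite{Pan26} to $0$. Let $W$ be an $m$-dimensional $(\Ff_t)$-Brownian motion and $\Xx:=\Cc([0,T];\RR^d)$, with the supremum norm $\norm{\cdot}_\infty$. For finite $p$, $\norm{\cdot}_p$ is the norm of $L^p(\Omega)$. We write $f*g(t):=\int_0^tf(t-s)g(s)\,\D s$. Unless stated otherwise, the constants implied by $\lesssim$ do not depend on the curve $x$, the direction $h$ or the time variables. The theorems of It\^o calculus that we invoke by name can be found in \cite{RY99}.

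The class $\Cc^1_{b,\mathrm{Lip}}(\Xx)$ consists of the bounded functions on $\Xx$ with a bounded and Lipschitz Fr\'echet derivative. We write $\varphi\in\Cc^\beta_{\mathrm{poly}}(\RR^d)$ if, for some $\kappa\ge0$,
\begin{equation}\label{eq:holder}
\abs{\varphi(y)-\varphi(z)}\lesssim(1+\abs y+\abs z)^\kappa\abs{y-z}^\beta,\qquad y,z\in\RR^d.
\end{equation}
The estimates of \cite{Pan26} use this bound with $\kappa=0$. For $\alpha\in(0,1)$,
\[
\scrD^\alpha_{T^-}f(t):=-\frac1{\Gamma(1-\alpha)}\frac{\D}{\D t}\int_t^T(s-t)^{-\alpha}f(s)\,\D s,
\]
where the derivative at $t=0$ is taken from the right.

\subsection{Stochastic Volterra Equations}
Set $K_H(t,s):=(t-s)^{H-1/2}\one_{s<t}$ and $k(t):=t^{2H-1}$. The kernels $K_b,K_\sigma$ are measurable, take values in $\RR^{d\times d}$ and vanish for $s\ge t$. We work throughout under the assumptions of \cite{Pan26}.

\begin{asK}
For some $H\in(0,1)$ and all $0\le s<t\le t'\le T$,
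\begin{align*}
\abs{K_b(t,s)}+\abs{K_\sigma(t,s)}^2&\lesssim k(t-s),\\
\abs{K_b(t,s)-K_b(t',s)}+\abs{K_\sigma(t,s)-K_\sigma(t',s)}^2&\lesssim\abs{K_H(t,s)-K_H(t',s)}^2.
\end{align*}
\end{asK}

\begin{asC}
The maps $b:[0,T]\times\RR^d\to\RR^d$ and $\sigma:[0,T]\times\RR^d\to\RR^{d\times m}$ are bounded and continuous, as are their gradients in space. There is a bounded measurable $\xi$ with $\sigma\xi=I_d$.
\end{asC}

All moment estimates come from the next lemma. It is standard, see \cite[Lemma 7.1.1]{Hen81} and \cite{Zha10}.

\begin{lemma}\label{lem:basic}
Let $p\ge2$, and let $u,v$ be progressive processes such that $\theta(s):=\norm{u_s}_p^2+\norm{v_s}_p^2$ is bounded. Set $V_t:=\int_0^tK_b(t,s)u_s\,\D s+\int_0^tK_\sigma(t,s)v_s\,\D W_s$.
\begin{enumerate}
\item[1)] We have $\norm{V_t}_p^2\lesssim k*\theta(t)$. If $0<\gamma<H-1/p$, then $V$ has a $\gamma$-H\"older version and $\norm{V}^2_{L^p(\Omega;\Cc^\gamma)}\lesssim\sup\theta$.
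\item[2)] If $\theta(s)\lesssim\norm{V_s}_p^2+g(s)$ for a bounded measurable $g\ge0$, then $\norm{V_t}_p^2\lesssim k*g(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The first bound follows from the Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz inequalities. Since $\int_0^T\abs{K_H(t,s)-K_H(t',s)}^2\D s\lesssim\abs{t-t'}^{2H}$, they also give $\norm{V_t-V_{t'}}_p^2\lesssim\abs{t-t'}^{2H}\sup\theta$, and Kolmogorov's criterion applies.

2) The bounded function $f(t):=\norm{V_t}_p^2$ satisfies $f\le Ck*(f+g)$. Iterate this inequality. As $k^{*n}(t)=\Gamma(2H)^nt^{2Hn-1}/\Gamma(2Hn)$, we have $C^nk^{*n}*f\to0$ and $\sum_{n\ge1}C^nk^{*n}\lesssim k$.
\end{proof}

These bounds give well-posedness in the usual way, see also \cite[Section 3]{Zha10}. For progressive coefficients that are uniformly Lipschitz in space and bounded at the origin, the Picard iterates of \eqref{eq:SVE} converge in every $L^p(\Omega;\Xx)$ to the unique solution with bounded second moments. For deterministic coefficients, the iterates show that the solution is a functional of the increments of $W$, and that its law does not depend on the stochastic basis.

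\subsection{Directions and perturbations}
For $\alpha\in[0,1)$, let $\Hh_\alpha$ be the space of $h\in\Xx$ such that
\[
h(t)=\int_0^tK_\sigma(t,s)h^*(s)\,\D s\quad\text{for }t\in(0,T],\qquad
\norm h_{\Hh_\alpha}^2:=\int_0^Ts^{2\alpha}\abs{h^*(s)}^2\,\D s<\infty,
\]
with absolutely convergent integrals, and let $\Hh:=\Hh_0$. If $h^*$ is not unique, everything below holds for each choice of it. As in \cite[Remark 4.2]{Pan26}, $h(0)$ need not vanish: if $K_\sigma=K_H$, $H<1/2$ and $\alpha>H$, then $h\equiv1$ belongs to $\Hh_\alpha$, with $h^*(s)$ proportional to $s^{-H-1/2}$.

By the Cauchy--Schwarz inequality, every $h^*\in L^2$ defines a continuous $h$, and for $\alpha<1/2$,
\begin{equation}\label{eq:hbound}
\abs{h(t)}^2\lesssim\norm h_{\Hh_\alpha}^2\int_0^tk(t-s)s^{-2\alpha}\,\D s\lesssim t^{2(H-\alpha)}\norm h_{\Hh_\alpha}^2,\qquad t\in(0,T].
\end{equation}
For $\delta>0$ we cut $h\in\Hh_\alpha$ into a late and an early part,
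\[
\hl:=\int_0^\cdot K_\sigma(\cdot,s)h^*(s)\one_{s>\delta}\,\D s,\qquad\he:=h-\hl.
\]
The definition of the norms gives, for $\alpha\le\alpha'<1$,
\begin{equation}\label{eq:cut}
\norm{\hl}_{\Hh}\le\delta^{-\alpha}\norm h_{\Hh_\alpha},\qquad
\norm{\he}_{\Hh_{\alpha'}}\le\delta^{\alpha'-\alpha}\norm h_{\Hh_\alpha},\qquad
\lim_{\delta\searrow0}\norm{\he}_{\Hh_\alpha}=0.
\end{equation}
We write $\Phi\in\Dd^1_{\Hh_\alpha}(\Xx)$ if, for each $x\in\Xx$, the map $h\mapsto\Phi(x+h)$ is Fr\'echet differentiable at $0$ for the norm of $\Hh_\alpha$.

For $\tau\in(0,T]$, let $X^{x,\tau}$ solve \eqref{eq:SVE} with $\sigma(s,\cdot)$ replaced by $\one_{s>\tau}\sigma(s,\cdot)$. Its Picard iterates involve only the increments of $W$ after $\tau$, so \emph{$X^{x,\tau}$ is independent of $\Ff_\tau$}.

\begin{lemma}\label{lem:perturb}
For $x\in\Xx$, $\tau\in(0,T]$, $\alpha\in[0,1/2)$ and $h\in\Hh_\alpha$,
\[
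\norm{X^x_T-X^{x,\tau}_T}_2\lesssim\sqrt\tau,\qquad\norm{X^{x+h}_T-X^x_T}_2\lesssim\norm h_{\Hh_\alpha}.
\]
\end{lemma}

\begin{proof}
As $b,\sigma$ are bounded and Lipschitz, Lemma~\ref{lem:basic}~2) applies to $V=X^x-X^{x,\tau}$ with $g=\one_{[0,\tau]}$, and $k*g(T)=(T^{2H}-(T-\tau)^{2H})/(2H)\lesssim\tau$. It also applies to $V=X^{x+h}-X^x-h$ with $g=\abs h^2$. By \eqref{eq:hbound} and $2(H-\alpha)>-1$, we have $\abs{h(T)}^2+k*\abs h^2(T)\lesssim\norm h^2_{\Hh_\alpha}$.
\end{proof}

The last lemma of this section is the usual differentiability in the initial datum, compare \cite[Proposition 2.2]{Pan26}. It serves only for part A) and is proved in Appendix~\ref{app:tangent}.

\begin{lemma}\label{lem:tangent}
If $\phi\in\Cc^1_{b,\mathrm{Lip}}(\Xx)$, then $\Phi$ is Fr\'echet differentiable on $(\Xx,\norm\cdot_\infty)$.
\end{lemma}

\section{The Bismut--Elworthy--Li formula}\label{sec:BEL}

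\begin{theorem}\label{thm:BEL}
Let $x\in\Xx$, and let $\phi:\Xx\to\RR$ be measurable with $\phi(X^x)\in L^2(\Omega)$. For $h\in\Hh$ set
\[
\Psi_0(x;h):=\EE\bigg[\phi(X^x)\int_0^T\big\langle\xi(s,X^x_s)h^*(s),\D W_s\big\rangle\bigg].
\]
Then, whenever $\norm h_\Hh\le1$,
\[
\abs{\Phi(x+h)-\Phi(x)-\Psi_0(x;h)}\lesssim\norm{\phi(X^x)}_2\,\norm h_\Hh^2.
\]
\end{theorem}

\begin{proof}
Let $\eta_s:=\xi(s,X^x_s)h^*(s)$, $I:=\int_0^\cdot\langle\eta_s,\D W_s\rangle$ and $\Ee:=\exp(I-\frac12\langle I\rangle)$. With $a:=\norm\xi_\infty\norm h_\Hh$ we have $\langle I\rangle_T\le a^2$, so $\Ee$ is a martingale and $\EE[\Ee_t^2]\le e^{a^2}$. By Girsanov's theorem, $\widetilde W:=W-\int_0^\cdot\eta_s\,\D s$ is a Brownian motion under $\Ee_T\,\D\PP$. Since $\sigma(s,X^x_s)\eta_s=h^*(s)$, the process $X^x$ solves \eqref{eq:SVE} with noise $\widetilde W$ and initial curve $x+h$. Uniqueness in law gives
\[
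\Phi(x+h)=\EE[\phi(X^x)\Ee_T].
\]
The remainder is therefore $\EE[\phi(X^x)(\Ee_T-1-I_T)]$. We conclude by the Cauchy--Schwarz inequality, because
\[
\norm{\Ee_T-1-I_T}_2^2=\EE\int_0^T(\Ee_s-1)^2\abs{\eta_s}^2\,\D s\le(e^{a^2}-1)\,a^2\lesssim\norm h_\Hh^4.\qedhere
\]
\end{proof}

\begin{remark}
This contains \cite[Theorem 3.1]{Pan26}. There $x\in\Cc^\gamma$ with $\gamma<H$, and $\phi$ grows polynomially in the $\Cc^\gamma$ norm, so $\phi(X^x)\in L^2(\Omega)$ by Lemma~\ref{lem:basic}~1).
\end{remark}

\section{The fractional integration by parts}\label{sec:frac}

Recall that $M_t=\EE[\phi(X^x)\mid\Ff_t]$. We denote the right side of \eqref{eq:fIBP} by $\Psi_\alpha(x;h)$ and set
\[
Q_\alpha(x):=\bigg(\EE\int_0^Ts^{-2\alpha}\,\D\langle M\rangle_s\bigg)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions \emph{Kernels} and \emph{Coefficients} hold.
\begin{enumerate}
\item[A)] Let $\phi\in\Cc^1_{b,\mathrm{Lip}}(\Xx)$, $x\in\Xx$ and $\alpha\in(0,1)$ be such that $Q_\alpha(x)<\infty$. Then
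\begin{equation}\label{eq:RL}
\scrD^\alpha_{T^-}(M_T-M_\cdot)(0)=\frac1{\Gamma(1-\alpha)}\int_0^Ts^{-\alpha}\,\D M_s\in L^2(\Omega),
\end{equation}
and the Fr\'echet derivative of $\Phi$ on $\Xx$ satisfies, for every $h\in\Hh_\alpha$,
\begin{equation}\label{eq:boundary}
D\Phi(x)(h)=\Psi_\alpha(x;h)+\lim_{\delta\searrow0}D\Phi(x)(\he).
\end{equation}
If $\alpha\le H$ and $\alpha<1/2$, then $\Phi\in\Dd^1_{\Hh_\alpha}(\Xx)$ and the limit is zero, so that \eqref{eq:fIBP} holds.

\item[B)] Let $\phi(x)=\varphi(x(T))$ with $\varphi\in\Cc^\beta_{\mathrm{poly}}(\RR^d)$ and $\beta\in(0,1)$, and let $0<\alpha<\beta/2$. Then $\Phi\in\Dd^1_{\Hh_\alpha}(\Xx)$, and \eqref{eq:RL} and \eqref{eq:fIBP} hold for all $x\in\Xx$ and $h\in\Hh_\alpha$. In addition,
\begin{equation}\label{eq:Marchaud}
\scrD^\alpha_{T^-}(M_T-M_\cdot)(0)=\frac1{\Gamma(1-\alpha)}\bigg(\frac{M_T-M_0}{T^\alpha}+\alpha\int_0^T\frac{M_t-M_0}{t^{1+\alpha}}\,\D t\bigg).
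\end{equation}

\item[C)] In the setting of B), with $\kappa$ as in \eqref{eq:holder}, we have for all $x\in\Xx$ and $h\in\Hh_\alpha$
\[
\abs{\Phi(x+h)-\Phi(x)}\lesssim\big(1+\abs{x(T)}+\norm h_{\Hh_\alpha}\big)^\kappa\norm h_{\Hh_\alpha}.
\]
In particular, $\abs{\Phi(x+h)-\Phi(x)}\lesssim\norm h_{\Hh_\alpha}$ when $\varphi$ is globally $\beta$-H\"older.
\end{enumerate}
\end{theorem}

Before the proofs, we explain how A) differs from its counterpart in \cite{Pan26}.

\begin{remark}[On the range of $\alpha$ in A)]\label{rem:sharp}
In \cite{Pan26}, both $\Phi\in\Dd^1_{\Hh_\alpha}(\Xx)$ and \eqref{eq:fIBP} are asserted for any $\alpha\in(0,1)$ with $Q_\alpha(x)<\infty$. This fails for every pair $(H,\alpha)$ outside our range. Take $d=m=1$, $b=0$, $\sigma=1$ and $K_\sigma=K_H$.
\begin{enumerate}
\item[i)] Let $H<1/2$, $\alpha>H$ and $\phi(x)=\sin x(0)$. For every $x$ the martingale $M$ is constant, so $Q_\alpha(x)=0$ and $\Psi_\alpha(x;\cdot)=0$. However, $\Phi(x)=\sin x(0)$, and its derivative at $x=0$ along $h\equiv1\in\Hh_\alpha$ is $1$.
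\item[ii)] Let $\alpha\ge1/2$ and $\phi(x)=\cos x(T)$, so that $\Phi(x)=c\cos x(T)$ with $c>0$. Put $G_t:=\int_0^tK_H(T,s)\,\D W_s$. At $x=0$ we have $M_t=c_t\cos G_t$ with deterministic $c_t\in(0,1]$. Thus $\D\langle M\rangle_s\le G_s^2\,k(T-s)\,\D s$, and $\EE[G_s^2]\lesssim s$ gives $Q_\alpha(0)<\infty$. Now take $h_n^*(s):=\pi T^{1/2-H}(s\log n)^{-1}\one_{[n^{-2},n^{-1}]}(s)$. Then $\norm{h_n}_{\Hh_\alpha}^2\lesssim1/\log n$ and $h_n(T)\to\pi$. Hence $\Phi$ is not continuous at $0$ for the norm of $\Hh_\alpha$.
\end{enumerate}
\end{remark}

For the power-law kernel, the dependence on $x(0)$ seen in i) is the only obstruction to \eqref{eq:fIBP}. This complement is proved in Appendix~\ref{app:power} and is not used elsewhere.

\begin{proposition}\label{prop:power}
In the setting of A), let $K_\sigma=K_HI_d$, and let $\nu$ be the $\RR^d$-valued measure on $[0,T]$ that represents $f\mapsto\EE[D\phi(X^x)(f)]$. Then the limit in \eqref{eq:boundary} equals $\langle\nu(\{0\}),h(0)\rangle$.
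\end{proposition}

\subsection{The fractional derivative}
If $\phi(X^x)\in L^2(\Omega)$, the martingale representation theorem gives $M=\Phi(x)+\int_0^\cdot\langle Z_s,\D W_s\rangle$ for a square integrable progressive process $Z$.

\begin{lemma}\label{lem:RL}
Let $\phi(X^x)\in L^2(\Omega)$, $\alpha\in(0,1)$ and $Q_\alpha(x)<\infty$. Then \eqref{eq:RL} holds, the derivative existing both almost surely and in $L^2(\Omega)$. For $h\in\Hh_\alpha$,
\begin{equation}\label{eq:Psi}
\Psi_\alpha(x;h)=\EE\int_0^T\big\langle Z_s,\xi(s,X^x_s)h^*(s)\big\rangle\,\D s,\qquad
\abs{\Psi_\alpha(x;h)}\le\norm\xi_\infty Q_\alpha(x)\norm h_{\Hh_\alpha}.
\end{equation}
In particular, $\Psi_\alpha(x;h)=\Psi_0(x;h)$ for $h\in\Hh$.
\end{lemma}

\begin{proof}
The martingale $N:=\int_0^\cdot s^{-\alpha}\,\D M_s$ is continuous and square integrable. Integrating by parts,
\[
J(t):=\int_t^T(s-t)^{-\alpha}(M_T-M_s)\,\D s=\frac1{1-\alpha}\int_0^T(s-t)_+^{1-\alpha}\,\D M_s.
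\]
Let $\psi(v):=\big(v-v^\alpha(v-1)_+^{1-\alpha}\big)/(1-\alpha)$. This continuous function is linear on $[0,1]$. On $[1,\infty)$ it equals $\int_0^1(1-r/v)^{-\alpha}\D r$, which decreases to $1$. So $\psi$ has finite total variation, and a second integration by parts gives
\[
\frac{J(0)-J(t)}t=\int_0^T\psi(s/t)\,\D N_s=\psi(T/t)N_T-\int_0^{T/t}N_{tv}\,\D\psi(v).
\]
The two outer expressions are continuous in $t\in(0,T)$, so almost surely they agree for all such~$t$. As $t\searrow0$, we have $N_{tv}\to0$ for each $v$, and $\sup\abs N\in L^2(\Omega)$ by Doob's inequality. By dominated convergence, the right side tends to $N_T$ almost surely and in $L^2(\Omega)$. This is \eqref{eq:RL}.

In the It\^o isometry for $\Psi_\alpha$, the factors $s^{-\alpha}$ and $s^\alpha$ now cancel. This gives the identity in \eqref{eq:Psi}, and the isometry gives the same expression for $\Psi_0$. The bound is the Cauchy--Schwarz inequality.
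\end{proof}

The expression for $\Psi_\alpha$ in \eqref{eq:Psi} does not involve $\alpha$, so we denote it by $\Psi(x;h)$ from now on.

\subsection{Proof of Theorem \ref{thm:main} A)}
Lemma~\ref{lem:RL} gives \eqref{eq:RL}, and Lemma~\ref{lem:tangent} provides $D\Phi(x)$. By Theorem~\ref{thm:BEL},
\[
D\Phi(x)(h)-D\Phi(x)(\he)=D\Phi(x)(\hl)=\Psi(x;\hl),
\]
which tends to $\Psi(x;h)$ by \eqref{eq:Psi} and \eqref{eq:cut}. This proves \eqref{eq:boundary}. If $\alpha\le H$ and $\alpha<1/2$, then $\norm\cdot_\infty\lesssim\norm\cdot_{\Hh_\alpha}$ by \eqref{eq:hbound}. Hence $\norm\he_\infty\to0$, and differentiability for $\norm\cdot_\infty$ implies $\Phi\in\Dd^1_{\Hh_\alpha}(\Xx)$.\qed

\subsection{Proof of Theorem \ref{thm:main} B) and C)}
For random vectors $U,U'$, \eqref{eq:holder} and H\"older's inequality give
\begin{equation}\label{eq:UU}
\norm{\varphi(U)-\varphi(U')}_2\lesssim\big\lVert(1+\abs U+\abs{U'})^\kappa\big\rVert_{2/(1-\beta)}\,\norm{U-U'}_2^\beta.
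\end{equation}
To control the first factor, note that $X^x_T-x(T)$ and $X^{x,\tau}_T-x(T)$ are bounded in every $L^p(\Omega)$, uniformly in $x$ and $\tau$, by Lemma~\ref{lem:basic}~1).

\step{Step 1: Switching off the noise.}
Let $F:=\varphi(X^x_T)-\varphi(X^{x,\tau}_T)$. Since $X^{x,\tau}$ is independent of $\Ff_\tau$, we have $M_\tau-M_0=\EE[F\mid\Ff_\tau]-\EE[F]$. By \eqref{eq:UU} and Lemma~\ref{lem:perturb},
\begin{equation}\label{eq:var}
\EE\langle M\rangle_\tau=\norm{M_\tau-M_0}_2^2\le\norm F_2^2\lesssim(1+\abs{x(T)})^{2\kappa}\,\tau^\beta.
\end{equation}
As $2\alpha<\beta$, summing over dyadic intervals yields
\begin{equation}\label{eq:Q}
Q_\alpha(x)^2\le\sum_{j\ge0}(2^{-j-1}T)^{-2\alpha}\,\EE\langle M\rangle_{2^{-j}T}\lesssim(1+\abs{x(T)})^{2\kappa}.
\end{equation}
Thus Lemma~\ref{lem:RL} applies at every $x$ and gives \eqref{eq:RL}. Moreover,
\[
\int_\varepsilon^Ts^{-\alpha}\,\D M_s=\frac{M_T-M_0}{T^\alpha}-\frac{M_\varepsilon-M_0}{\varepsilon^\alpha}+\alpha\int_\varepsilon^T\frac{M_t-M_0}{t^{1+\alpha}}\,\D t.
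\]
Let $\varepsilon\searrow0$. By \eqref{eq:var}, the middle term tends to zero and the last integral converges absolutely, both in $L^2(\Omega)$. This proves \eqref{eq:Marchaud}.

\step{Step 2: The Lipschitz bound.}
Let first $h\in\Hh$. By Theorem~\ref{thm:BEL}, the function $\lambda\mapsto\Phi(x+\lambda h)$ has derivative $\Psi(x+\lambda h;h)$ at every $\lambda$. The mean value theorem and \eqref{eq:Psi} give
\[
\abs{\Phi(x+h)-\Phi(x)}\le\norm\xi_\infty\sup_{\lambda\in[0,1]}Q_\alpha(x+\lambda h)\,\norm h_{\Hh_\alpha}.
\]
By \eqref{eq:Q} and \eqref{eq:hbound}, this is C) for $h\in\Hh$. For $h\in\Hh_\alpha$, apply it to $\hl$ and let $\delta\searrow0$. We have $\hl\to h$ in $\Hh_\alpha$, so $\Phi(x+\hl)\to\Phi(x+h)$ by Lemma~\ref{lem:perturb} and \eqref{eq:UU}. This proves C).

\step{Step 3: Cutting the direction.}
Fix $x$, on which constants may now depend, and fix $\alpha'\in(\alpha,\beta/2)$. Let $r:=\norm h_{\Hh_\alpha}\in(0,1]$ and put
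\[
\delta:=r^{1/(\alpha+\alpha')},\qquad q:=\frac{2\alpha'}{\alpha+\alpha'}>1.
\]
By \eqref{eq:cut}, $\norm\he_{\Hh_{\alpha'}}\le r^q$ and $\norm\hl_\Hh^2\le r^q\le1$. Write
\begin{align*}
\Phi(x+h)-\Phi(x)-\Psi(x;h)
&=\big[\Phi(x+\hl+\he)-\Phi(x+\hl)\big]-\Psi(x;\he)\\
&\quad+\big[\Phi(x+\hl)-\Phi(x)-\Psi(x;\hl)\big].
\end{align*}
The first two terms are $O(\norm\he_{\Hh_{\alpha'}})$, by C), \eqref{eq:Psi} and \eqref{eq:Q} with $\alpha'$ in place of $\alpha$. Here we use that $\abs{\hl(T)}\lesssim1$ by \eqref{eq:hbound}. The third term is $O(\norm\hl_\Hh^2)$ by Theorem~\ref{thm:BEL}. Therefore
\[
\abs{\Phi(x+h)-\Phi(x)-\Psi(x;h)}\lesssim\norm h_{\Hh_\alpha}^q.
\]
Since $\Psi(x;\cdot)$ is linear and bounded on $\Hh_\alpha$, it is the Fr\'echet derivative of $\Phi$ at $x$. This proves~B).\qed

\begin{remark}
The proofs of Theorem~\ref{thm:BEL} and of B) and C) never differentiate $b$ or $\sigma$. They hold unchanged for bounded measurable coefficients that are Lipschitz in space, uniformly in time, provided $\xi$ is bounded.
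\end{remark}

\appendix
\section{Technical proofs for path-dependent test functions}\label{sec:app}

We fix $x\in\Xx$ and $p>\max(2,1/H)$, and write $X:=X^x$.

\subsection{Proof of Lemma \ref{lem:tangent}}\label{app:tangent}
For $h\in\Xx$, let $Y^h$ solve the linear equation
\[
Y^h_t=h(t)+\int_0^tK_b(t,s)\nabla b(s,X_s)Y^h_s\,\D s+\int_0^tK_\sigma(t,s)\big(\nabla\sigma(s,X_s)Y^h_s\big)\,\D W_s,
\]
and let $R:=\norm{X^{x+h}-X}_\infty$. Apply both parts of Lemma~\ref{lem:basic} to $X^{x+h}-X-h$ and to $Y^h-h$, with $g=\abs h^2$. This shows that $R$ and $\norm{Y^h}_\infty$ are $O(\norm h_\infty)$ in $L^{2p}(\Omega)$. The random modulus
\[
\omega(r):=\sup_{s\le T,\ \abs z\le r}\abs{\nabla(b,\sigma)(s,X_s+z)-\nabla(b,\sigma)(s,X_s)}
\]
is bounded and tends to zero almost surely as $r\searrow0$. Hence $\norm{\omega(R)}_{2p}\to0$ as $\norm h_\infty\to0$.

The process $V:=X^{x+h}-X-Y^h$ has the form of Lemma~\ref{lem:basic}, with $\abs{u_s}+\abs{v_s}\lesssim\abs{V_s}+R\,\omega(R)$. That lemma, with the constant function $g=\norm{R\,\omega(R)}_p^2$, gives
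\[
\EE\norm V_\infty\lesssim\norm R_{2p}\norm{\omega(R)}_{2p}=o(\norm h_\infty).
\]
Finally, $\abs{\phi(X^{x+h})-\phi(X)-D\phi(X)(Y^h)}\lesssim R^2+\norm V_\infty$. So the bounded linear map $h\mapsto\EE[D\phi(X)(Y^h)]$ is the Fr\'echet derivative of $\Phi$ at $x$.\qed

\subsection{Proof of Proposition \ref{prop:power}}\label{app:power}
The integral defining $h(T)$ converges absolutely, so $h^*$ is integrable near $0$. If $H\ge1/2$, the kernel is bounded. Then $h(0)=0$ and $\norm\he_\infty\to0$, which proves the claim.

Let $H<1/2$ and $a:=H+1/2$. For $r<\delta<t$, consider the classical overshoot density of the $a$-stable subordinator,
\[
P(t,r):=\frac{\sin\pi a}{\pi}\,\frac{(t-\delta)^a}{(\delta-r)^a\,(t-r)}.
\]
Euler's integral $\int_0^\infty w^{a-1}(1+w)^{-1}\D w=\pi/\sin\pi a$ gives $\int_{-\infty}^\delta P(t,r)\,\D r=1$. After the substitution $w=(r-s)/(\delta-r)$, it also gives $\int_s^\delta P(t,r)(r-s)^{a-1}\D r=(t-s)^{a-1}$ for $s<\delta$. By Fubini's theorem,
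\[
\he(t)=\int_0^\delta P(t,r)h(r)\,\D r\qquad\text{for }t>\delta,
\]
while $\he=h$ on $[0,\delta]$. Hence $\norm\he_\infty\le\norm h_\infty$. Also, $\he\to h(0)\one_{\{0\}}$ pointwise by the definition of $\he$.

By Lemma~\ref{lem:basic}, the processes $V^\delta:=Y^{\he}-\he$ are bounded in $L^p(\Omega;\Cc^\gamma)$ for some $\gamma>0$, and $\norm{V^\delta_t}_p^2\lesssim k*\abs\he^2(t)\to0$ for each $t$. Comparing $V^\delta$ with its values on a fine finite grid gives $\EE\norm{V^\delta}_\infty\to0$. By dominated convergence,
\[
D\Phi(x)(\he)=\int_{[0,T]}\langle\he,\D\nu\rangle+\EE[D\phi(X)(V^\delta)]\longrightarrow\langle\nu(\{0\}),h(0)\rangle,
\]
as claimed.\qed

\end{document}
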